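\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\begin{document}

\title{A Short Proof of Jung's Classification of Invariant Measures for the Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jung determined the extremal invariant measures of the exclusion process on $\mathbb{Z}$ when the kernel is reversible and asymptotically of mean zero. He also found, on any countable set, a necessary and sufficient condition for the reversible product measures to be extremal. We give short proofs of both theorems under the original hypotheses. The classification comes from a telescoping sum for the flux of discrepancies, and the extremality criterion from a linear relation among three Fourier coefficients. Beyond the construction of the process and of the basic coupling, no result about the exclusion process is assumed.
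\end{abstract}

\section{Introduction}

Let $p(x,y)$ be an irreducible transition kernel on a countable set $\mathcal{S}$ with $\sup_y\sum_x p(x,y)<\infty$. For $\eta\in\{0,1\}^{\mathcal{S}}$, write $\eta_{xy}$ for $\eta$ with its values at $x$ and $y$ exchanged. An attempted jump from $x$ to $y$ is the map
\begin{equation*}
J_{xy}\eta=\begin{cases}\eta_{xy}&\text{if }\eta(x)=1,\ \eta(y)=0,\\ \eta&\text{otherwise.}\end{cases}
\end{equation*}
Call a function local if it depends on finitely many coordinates. The closure of the operator
\begin{equation*}
\Omega f=\sum_{x,y}p(x,y)\,[f\circ J_{xy}-f],\qquad f\text{ local},
\end{equation*}
generates the Feller semigroup $S(t)$ of the exclusion process. A probability measure $\mu$ belongs to the set $\mathcal{I}$ of invariant measures if and only if $\int\Omega f\,d\mu=0$ for all local $f$. These facts are in Chapter I of Liggett (1985), which we cite as IPS. We write $\mathcal{I}_e$ for the extreme points of $\mathcal{I}$.

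Throughout, $p$ is reversible: there is a function $\pi>0$ with $\pi(x)p(x,y)=\pi(y)p(y,x)$. In particular, $p(x,y)>0$ if and only if $p(y,x)>0$. For $0<c<\infty$, let $\nu^c$ be the product measure with
\begin{equation*}
\nu^c\{\eta(x)=1\}=\frac{c\pi(x)}{1+c\pi(x)}.
\end{equation*}
Let $\nu^0$ and $\nu^\infty$ be the point masses on the empty and the full configuration. Both lie in $\mathcal{I}_e$, and $c\mapsto\nu^c$ is weakly continuous on $[0,\infty]$.

A second family, due to Liggett (1976), appears when $\sum_x\pi(x)/[1+\pi(x)]^2<\infty$. Fix a set $T$ with $\sum_{x\in T}\pi(x)<\infty$ and $\sum_{x\notin T}1/\pi(x)<\infty$, for instance $T=\{\pi\le1\}$. Let $A$ be the countable set of configurations with finitely many particles in $T$ and finitely many holes outside $T$, and split it into the sets
\begin{equation*}
A_n=\Big\{\eta\in A:\sum_{x\in T}\eta(x)-\sum_{x\notin T}[1-\eta(x)]=n\Big\},\qquad n\in\mathbb{Z}.
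\end{equation*}
For $0<c<\infty$, the Borel--Cantelli lemma gives $\nu^c(A)=1$. Every point of $A$ is then an atom of $\nu^c$, since changing finitely many coordinates preserves null sets. For nonempty $A_n$ put $\nu^{(n)}=\nu^c(\cdot\,|A_n)$, which does not depend on $c$. The family $\{\nu^{(n)}\}$ is understood to include $\nu^{(-\infty)}=\nu^0$ and $\nu^{(\infty)}=\nu^\infty$. The choices $T=\mathcal{S}$ and $T=\emptyset$ give the cases of finitely many particles and of finitely many holes.

Liggett (1976) found $\mathcal{I}_e$ for mean zero random walk kernels on $\mathbb{Z}$. The main theorem of Jung (2003) treats reversible kernels that have this form only asymptotically.

\begin{theorem}[Jung]\label{main}
Let $p$ be irreducible and reversible on $\mathbb{Z}$. Let $q_1,q_2$ be probability distributions on $\mathbb{Z}$ with $\sum_z|z|q_i(z)<\infty$ and $\sum_z zq_i(z)=0$. Assume that both
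\begin{equation}\label{cond}
\begin{aligned}
s_1(K)&=\sum_{x\ge0}\ \sum_{|z|\ge|x-K|}|p(x,x+z)-q_1(z)|,\\
s_2(K)&=\sum_{x\le0}\ \sum_{|z|\ge|x+K|}|p(x,x+z)-q_2(z)|
\end{aligned}
\end{equation}
tend to $0$ as $K\to\infty$.

(a) If $\sum_x\pi(x)/[1+\pi(x)]^2=\infty$, then $\mathcal{I}_e=\{\nu^c:0\le c\le\infty\}$.

(b) If $\sum_x\pi(x)/[1+\pi(x)]^2<\infty$, then $\mathcal{I}_e=\{\nu^{(n)}\}$.
\end{theorem}

Our aim is a simpler proof of this theorem and of the extremality criterion that goes with it, Theorem \ref{ext} below.

Section \ref{sec2} proves the criterion. Jung's argument compares conditioned product measures with $\nu^{c\pm\epsilon}$ through several couplings. Kraaij (2013) gave another, for a wider class of systems with finite range kernels. He uses the Dirichlet form, in the manner of Sethuraman (2001), to reduce the question to a zero-one law, and he proves that law by coupling. We borrow this reduction, but apply it directly to time averages of continuous functions, so no $L^2$ theory of the generator is needed. The zero-one law is the two-valued case of a theorem of Aldous and Pitman (1979). We prove it in a few lines from Parseval's identity.

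Section \ref{sec3} proves Theorem \ref{main}. As in Liggett (1976) and Jung (2003), we count discrepancies in an interval to show that stationary couplings are ordered, and then compare an arbitrary invariant measure with the known ones. The hard step is to show that the flux of discrepancies into the interval is negligible. For this Jung averages the translates of the coupled measure, shows that the limits are invariant for the coupled $q_i$-processes, and invokes the classification of translation invariant stationary measures (Lemma VIII.3.2 and Theorem VIII.3.9 of IPS). Chayes and Liggett (2007) obtain a stronger result for nearest-neighbor kernels by counting sign changes, a method tied to nearest-neighbor jumps.

Our proof needs neither device. Jung remarks that reversibility forces $q_1$ and $q_2$ to be symmetric, but his proof does not use this. For symmetric rates, the flux across a bond is bounded by the difference of the discrepancy probabilities at its two ends. These differences telescope when the endpoints of the interval are averaged. The argument allows infinite range, and $q_1,q_2$ need not be irreducible.

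\section{Extremality of the reversible measures}\label{sec2}

In this section $\mathcal{S}$ is any countable set. We fix $0<c<\infty$ and write $\nu=\nu^c$ and $\rho_x=\nu\{\eta(x)=1\}$.

\begin{theorem}[Jung]\label{ext}
The measure $\nu^c$ is in $\mathcal{I}_e$ if and only if $\sum_x\pi(x)/[1+\pi(x)]^2=\infty$.
\end{theorem}

Call a measurable function $u$ \emph{exchangeable} if $u(\eta_{xy})=u(\eta)$ $\nu$-a.s.\ for all $x,y$. If $h$ is a bounded exchangeable probability density, then $h\nu\in\mathcal{I}$. Indeed, reversibility gives $p(x,y)\rho_x(1-\rho_y)=p(y,x)\rho_y(1-\rho_x)$, so for local $f$ the $(x,y)$ and $(y,x)$ terms of $\int(\Omega f)h\,d\nu$ cancel. Thus $\nu$ is invariant, and so are the $\nu^{(n)}$ when they are defined.

\begin{lemma}\label{avg}
For each continuous $f$ there is a bounded exchangeable $\bar f$ such that $\int f\,d\mu=\int\bar f\,d\mu$ for all $\mu\in\mathcal{I}$ with $\mu\ll\nu$.
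\end{lemma}

\begin{proof}
For local $u$ we have $\Omega(u^2)-2u\Omega u=\sum_{x,y}p(x,y)[u\circ J_{xy}-u]^2$. Integrating against the invariant measure $\nu$ and keeping one term gives
\begin{equation*}
p(x,y)\int[u\circ J_{xy}-u]^2\,d\nu\le-2\int u\,\Omega u\,d\nu .
\end{equation*}
By uniform approximation, this holds on the domain of the closure of $\Omega$. That domain contains $u_t=t^{-1}\int_0^tS(s)f\,ds$, with $\|u_t\|_\infty\le\|f\|_\infty$ and $\Omega u_t=[S(t)f-f]/t$. Hence
\begin{equation}\label{energy}
p(x,y)\int[u_t\circ J_{xy}-u_t]^2\,d\nu\le4\|f\|_\infty^2/t .
\end{equation}

Choose $t_k\to\infty$ so that $u_{t_k}$ has a weak-$*$ limit $\bar f$ in $L^\infty(\nu)$. If $\mu\in\mathcal{I}$ and $\mu\ll\nu$, then $\int f\,d\mu=\int u_{t_k}\,d\mu\to\int\bar f\,d\mu$.

The map $J_{xy}$ carries measures absolutely continuous with respect to $\nu$ to measures of the same kind. So $u_{t_k}\circ J_{xy}\to\bar f\circ J_{xy}$ weak-$*$, and (\ref{energy}) gives $\bar f\circ J_{xy}=\bar f$ a.s.\ whenever $p(x,y)>0$. The same holds for $J_{yx}$, so $\bar f(\eta_{xy})=\bar f(\eta)$ a.s.\ for these pairs. By irreducibility, their transpositions generate all transpositions.
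\end{proof}

\begin{lemma}\label{zeroone}
If $\sum_x\pi(x)/[1+\pi(x)]^2=\infty$, then every exchangeable $u\in L^2(\nu)$ is a.s.\ constant.
\end{lemma}

\begin{proof}
The variances $v_x=\rho_x(1-\rho_x)=c\pi(x)/[1+c\pi(x)]^2$ have infinite sum. Expand $u=\sum_Ba(B)\chi_B$ in the orthogonal basis $\chi_B=\prod_{x\in B}[\eta(x)-\rho_x]$, indexed by finite sets $B$. Parseval's identity gives
\begin{equation}\label{parseval}
\sum_Ba(B)^2\prod_{x\in B}v_x<\infty .
\end{equation}
Fix $B$ and distinct $x,y\notin B$, and write $Bx$ for $B\cup\{x\}$, and so on. Freeze $\eta(x)=i$ and $\eta(y)=j$, and regard $u$ as a function of the other coordinates. Its coefficient of $\chi_B$ is
\begin{equation*}
a(B)+(i-\rho_x)a(Bx)+(j-\rho_y)a(By)+(i-\rho_x)(j-\rho_y)a(Bxy).
\end{equation*}
By exchangeability, this is the same for $(i,j)=(1,0)$ and $(0,1)$. That is,
\begin{equation*}
a(Bx)=a(By)+(\rho_y-\rho_x)\,a(Bxy).
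\end{equation*}
Square, multiply by $v_y$, and sum over $y$ to get
\begin{equation*}
a(Bx)^2\sum_{y\notin Bx}v_y\le2\sum_{y\notin Bx}v_y\,[a(By)^2+a(Bxy)^2].
\end{equation*}
The right side is finite by (\ref{parseval}), while $\sum_yv_y=\infty$. So $a(Bx)=0$, and only $a(\emptyset)$ can be nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Suppose the series diverges. The function $\bar f$ of Lemma \ref{avg} is then constant, so all invariant $\mu\ll\nu$ give the same integral to each continuous $f$. Thus $\nu$ is the only such measure, and it is extremal.

If the series converges, then $\nu=\sum_n\nu(A_n)\nu^{(n)}$ is a mixture of at least two distinct invariant measures.
\end{proof}

Lemma \ref{avg} also identifies the invariant measures on $A$.

\begin{corollary}\label{onA}
Suppose $\sum_x\pi(x)/[1+\pi(x)]^2<\infty$. If $\mu\in\mathcal{I}$ and $\mu(A)=1$, then $\mu=\sum_n\mu(A_n)\nu^{(n)}$.
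\end{corollary}

\begin{proof}
The points of $A$ are atoms of $\nu$, so $\mu\ll\nu$. Any two points of $A_n$ differ by finitely many transpositions, so $\bar f$ is constant on $A_n$. Lemma \ref{avg} applied to $\nu^{(n)}$ shows that the constant is $\int f\,d\nu^{(n)}$. Applied to $\mu$, it gives $\int f\,d\mu=\sum_n\mu(A_n)\int f\,d\nu^{(n)}$.
\end{proof}

\section{Asymptotically mean zero kernels on $\mathbb{Z}$}\label{sec3}

We now assume the hypotheses of Theorem \ref{main}. The basic coupling applies each attempted jump to two configurations at once. With $J_{xy}(\eta,\xi)=(J_{xy}\eta,J_{xy}\xi)$, its generator $\tilde\Omega$ is given by the same formula as $\Omega$. It is a Feller process, each coordinate is an exclusion process, and the relation $\eta\le\xi$ is preserved in time (Section VIII.2 of IPS).

We first put (\ref{cond}) in the form we need. Set
\begin{equation*}
\Delta_i(x,y)=|p(x,y)-q_i(y-x)|+|p(y,x)-q_i(x-y)|.
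\end{equation*}

\begin{lemma}\label{kernel}
Both $q_1$ and $q_2$ are symmetric, and as $n\to\infty$,
\begin{equation*}
\epsilon_n:=\sum_{x\le n<y}\Delta_1(x,y)+\sum_{y<-n\le x}\Delta_2(x,y)\longrightarrow0 .
\end{equation*}
\end{lemma}

\begin{proof}
By reflection, it is enough to treat $q_1$ and the first sum.

The symmetry argument is Jung's. The terms with $x=K$ in $s_1(K)$ show that $p(x,x+z)\to q_1(z)$ as $x\to\infty$. If $q_1$ were not symmetric, its mean being zero would give $a,b>0$ with $q_1(a)>q_1(-a)$ and $q_1(b)<q_1(-b)$. By reversibility, $\pi(x+a)>\pi(x)>\pi(x+b)$ for all large $x$. Iterating gives $\pi(x+ab)>\pi(x)>\pi(x+ab)$, which is absurd.

The first sum in $\epsilon_n$ has one term $|p(w,w+z)-q_1(z)|$ for each jump $w\to w+z$ crossing the bond $\{n,n+1\}$ in either direction. If $w\ge0$, this term occurs in $s_1(n)$, because $|z|\ge|w-n|$. If $w<0$, then $z>n+|w|$, and the term is at most $q_1(z)+q_2(z)$ plus the corresponding term of $s_2(n)$. For each $z$ there are at most $z$ such $w$. The sum is therefore at most
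\begin{equation*}
s_1(n)+s_2(n)+\sum_{z>n}z\,[q_1(z)+q_2(z)],
\end{equation*}
which tends to $0$.
\end{proof}

\begin{prop}\label{order}
If $\lambda$ is invariant for the basic coupling, then $\lambda\{\eta\le\xi\text{ or }\eta\ge\xi\}=1$.
\end{prop}

\begin{proof}
Let $\delta_x=|\eta(x)-\xi(x)|$ and $d(x)=\int\delta_x\,d\lambda$. Let
\begin{equation*}
E_{xy}=\{[\eta(x)-\xi(x)][\eta(y)-\xi(y)]=-1\}
\end{equation*}
be the event that $x$ and $y$ carry opposite discrepancies. We must show that every $E_{xy}$ is null.

In each configuration, $J_{xy}$ puts the smaller of the values at $x$ and $y$ at $x$, and the larger at $y$. It follows that $\delta_x\circ J_{yx}=\delta_y\circ J_{xy}$ and
\begin{equation}\label{sort}
(\delta_x+\delta_y)\circ J_{xy}=|\eta(x)+\eta(y)-\xi(x)-\xi(y)|=\delta_x+\delta_y-2\cdot1_{E_{xy}} .
\end{equation}
So the mean changes at $x$ caused by the two jumps,
\begin{equation*}
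\alpha(x,y)=\int[\delta_x\circ J_{xy}-\delta_x]\,d\lambda,\qquad\beta(x,y)=\int[\delta_x\circ J_{yx}-\delta_x]\,d\lambda,
\end{equation*}
lie in $[-1,1]$ and satisfy
\begin{equation}\label{grad}
\alpha(x,y)+\beta(x,y)\le d(y)-d(x).
\end{equation}

Let $\Lambda_n=\{-n,\dots,n\}$. By (\ref{sort}), the equation $\int\tilde\Omega\big(\sum_{x\in\Lambda_n}\delta_x\big)d\lambda=0$ reads
\begin{equation*}
2\sum_{x,y\in\Lambda_n}p(x,y)\lambda(E_{xy})=\sum_{x\in\Lambda_n,\,y\notin\Lambda_n}[p(x,y)\alpha(x,y)+p(y,x)\beta(x,y)].
\end{equation*}
On the right, replace both $p(x,y)$ and $p(y,x)$ by $q_1(y-x)$ when $y>n$, and by $q_2(y-x)$ when $y<-n$. Since the $q_i$ are symmetric, the error is at most $\epsilon_n$. Now (\ref{grad}) gives
\begin{equation}\label{balance}
2\sum_{x,y\in\Lambda_n}p(x,y)\lambda(E_{xy})\le\epsilon_n+R_n,
\end{equation}
where
\begin{equation*}
R_n=\sum_{z>0}q_1(z)G_n(z)+\sum_{z<0}q_2(z)G_n(z),\qquad G_n(z)=\sum_{\substack{x\in\Lambda_n\\ x+z\notin\Lambda_n}}[d(x+z)-d(x)].
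\end{equation*}
For $n\ge z>0$ we have $G_n(z)=\sum_{k=1}^z[d(n+k)-d(n+k-z)]$. Each bracket telescopes when summed over $n$, and $0\le d\le1$, so $N^{-1}\sum_{n=1}^NG_n(z)\to0$. The same is true for $z<0$. Since $|G_n(z)|\le|z|$ and the $q_i$ have finite first moments, dominated convergence gives $N^{-1}\sum_{n=1}^NR_n\to0$. In particular, $\liminf_nR_n\le0$. The left side of (\ref{balance}) is nonnegative and nondecreasing in $n$, so it vanishes. Thus $\lambda(E_{xy})=0$ whenever $p(x,y)>0$.

For the other pairs we use Liggett's induction on the distance between $x$ and $y$ in the graph $\{p>0\}$. Suppose the distance is at least $2$, and let $w$ follow $x$ on a shortest path to $y$. By induction, $E_{xw}$ and $E_{wy}$ are null. Therefore
\begin{equation*}
0=\int\tilde\Omega1_{E_{wy}}\,d\lambda=\sum_{u,v}p(u,v)\,\lambda(J_{uv}^{-1}E_{wy}),
\end{equation*}
so $J_{xw}^{-1}E_{wy}$ and $J_{wx}^{-1}E_{wy}$ are null as well. These four null sets cover $E_{xy}$. Indeed, a discrepancy at $w$ is opposite to the one at $x$ or to the one at $y$. If instead $w$ is empty in both configurations, or occupied in both, then $J_{xw}$ or $J_{wx}$ respectively moves the discrepancy from $x$ to $w$.
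\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu\in\mathcal{I}$ and $0<c<\infty$. Start the basic coupling from $\mu\times\nu^c$, and let $\lambda_c$ be a weak limit point of the time averages of its law. Then $\lambda_c$ is invariant (Proposition I.1.8 of IPS) and has marginals $\mu$ and $\nu^c$. By Proposition \ref{order}, it is carried by ordered pairs.

(a) Every $\nu^c$ is extremal, by Theorem \ref{ext}. Conversely, let $\mu\in\mathcal{I}_e$, and write $\preceq$ for the stochastic order.

Suppose $H=\{\eta\le\xi\}$ has positive $\lambda_c$-measure. The restriction of $\lambda_c$ to $H$ evolves into a measure of the same mass that is carried by $H$ and bounded by $\lambda_c$. The restriction is therefore invariant. So the marginals of $\lambda_c(\cdot\,|H)$ are invariant, and they are bounded by constant multiples of $\mu$ and $\nu^c$. By extremality they equal $\mu$ and $\nu^c$, whence $\mu\preceq\nu^c$. If $\lambda_c(H)=0$, then $\eta\ge\xi$ a.s., and $\nu^c\preceq\mu$.

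Thus the closed sets $\{c:\nu^c\preceq\mu\}$ and $\{c:\mu\preceq\nu^c\}$ cover $[0,\infty]$. The first contains $0$ and the second contains $\infty$. By connectedness they have a common point $c$, and $\mu=\nu^c$.

(b) Let $F$ be the event that $\eta$ has infinitely many particles in $T$. Under $\lambda_c$ we have $\xi\in A$ a.s., so on $F$ the order must be $\eta\ge\xi$. Hence, for every $x$,
\begin{equation*}
\mu(F\cap\{\eta(x)=0\})\le\nu^c\{\xi(x)=0\}=\frac1{1+c\pi(x)}.
\end{equation*}
Letting $c\to\infty$ shows that $\eta\equiv1$ $\mu$-a.s.\ on $F$. In the same way, letting $c\to0$ shows that $\eta\equiv0$ $\mu$-a.s.\ on the event that there are infinitely many holes outside $T$.

So the part of $\mu$ outside $A$ is a combination of $\nu^0$ and $\nu^\infty$. The part on $A$ is then invariant too, and Corollary \ref{onA} applies to it after normalization. Every $\mu\in\mathcal{I}$ is thus a countable mixture of members of $\{\nu^{(n)}\}$. Distinct members of this family are invariant and mutually singular, so they are exactly the extreme points of $\mathcal{I}$.
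\end{proof}

\end{document}
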